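\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}

\title{A scanning problem with a sampling cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One of $N$ Brownian motions has drift $\mu$, and only one of them can be
watched at a time. The observer decides which one to watch, when to stop and
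which one to name, so as to minimize the probability of error plus $c$ times
the expected duration. For $N=2$, this is Wald's problem. We give the exact
solution, for every prior of full support, when $N=3$ and $c$ is arbitrary, and
when $N$ is arbitrary and $c\le\mu^2/(220N)$. An optimal strategy has two
phases: watch the most likely process until its likelihood reaches a threshold,
then watch the second most likely process until its likelihood falls to another
threshold. The second phase may be empty, but for every cost in this range there
are priors for which it is needed. The boundary of the stopping region consists
of two surfaces that meet along an edge. Each surface is obtained from a scalar
ordinary differential equation, and the value function is expressed in closed
form in terms of them.
\end{abstract}

\section{Introduction}\label{s1}

In the classical scanning problem \cite{PR,Zig}, an object is hidden in one of
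$N$ boxes, and its location $\theta$ has a known distribution $\pi$. An observer
who gives a share $h_i(t)$ of his attention to box $i$ receives the signals
\begin{equation}\label{obs}
dX_i(t)=\mu\,h_i(t)1_{\{\theta=i\}}\,dt+\sqrt{h_i(t)}\,dW_i(t),
\qquad i=1,\dots,N.
\end{equation}
Here $\mu>0$, the $W_i$ are independent Brownian motions, and the shares add up
to $1$. If they take only the values $0$ and $1$, then one box is watched at a
time. At a time $\tau$ of his choosing, the observer stops and names a box $d$.
The box with the largest posterior probability is called the \emph{leader}, and
the next one is called the \emph{runner-up}.

We study the Bayes form of this problem, in which sampling costs $c>0$ per unit
of time and the quantity to be minimized is
\begin{equation}\label{risk}
P\{d\ne\theta\}+c\,E(\tau).
\end{equation}
This is the criterion of Chernoff's sequential design of experiments
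\cite{Che}. If $N=2$, then both boxes are equally informative, and we are left
with Wald's problem for Brownian motion \cite[Chapter 4.2]{Shi}. If $N\ge3$, then
we face a problem of combined control and stopping in dimension $N-1$, with a
degenerate generator and an unknown stopping boundary.

Earlier work on scanning mostly concerns two other criteria. Posner and Rumsey
\cite{PR}, Zigangirov \cite{Zig} and Klimko and Yackel \cite{KY} minimize the
mean time needed to reach a prescribed posterior probability, and recommend
following the leader. Ernst, Rogers and Zhou \cite{ERZ} showed that this is not
optimal for every prior; the recent preprint \cite{Yes} studies following the
leader in a model where linear combinations of the signals may be observed. For
a fixed horizon, either the leader or the runner-up may be followed. This is due
to Casta\~n\'on \cite{Cas} for symmetric observations in discrete time, and to
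Doerks, Ekstr\"om and Tolonen-Weckstr\"om \cite{DET} for \eqref{obs}. The last
paper lists \eqref{risk} as a third criterion, which it does not treat. For
\eqref{risk}, strategies that are asymptotically optimal as $c\downarrow0$ are
given by Chernoff \cite{Che}, Naghshvar and Javidi \cite{NJ} and Cohen and Zhao
\cite{CZ}. Ernst, Peskir and Zhou \cite{EPZ} solve the problem with three boxes
that are all observed continuously, so that there is no control. Related
problems with two independent alternatives are solved in \cite{KSV,KV}. To our
knowledge, no exact solution of \eqref{obs}--\eqref{risk} was known for any
$N\ge3$.

We find the value function and an optimal strategy for all priors, if $N=3$ or
if $c\le\mu^2/(220N)$. The leader is followed first and the runner-up afterwards,
and no other box is ever watched. In contrast with the case of a fixed horizon,
neither of these two rules is optimal on its own. The case where $N\ge4$ and
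$c>\mu^2/(220N)$ is not settled here.

Section \ref{s2} states the problem. We use the square-root model
\eqref{obs} and a weak formulation, as Dalang and Shiryaev \cite{DS} do for
controlled observation in quickest detection. Section \ref{s3} contains a
verification lemma, which also follows the pattern of \cite{DS}, and constructs
the two observation rules that we need.

In Section \ref{s4}, we build a candidate value function. As in the switching
problem of Mandelbaum, Shepp and Vanderbei \cite{MSV}, the continuation region
is made of horizontal strips, vertical strips, and a part where two controls are
equally good. Symmetry gives reflection conditions at ties, as in
\cite{ERZ,DET}, and these turn smooth fit into differential equations for the
boundary, as in \cite{Pes,KSV}. There are two such equations. One is solved
upward from the state where all nonleaders are tied, the other downward from
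infinity, and their solutions cross at an angle. Most of the work goes into
proving that the other $N-2$ boxes are never worth watching (Lemma
\ref{corner} and Proposition \ref{cand}).

The main result is Theorem \ref{main} in Section \ref{s5}. Corollary \ref{cor}
then describes priors for which one phase suffices and priors for which it does
not.

\section{Statement of the problem}\label{s2}

Fix $N\ge3$ and a probability vector $\pi$ with positive entries.

\subsection*{Strategies}

We describe the observations under a reference measure $P_0$, for which no box
has a drift.

\begin{definition}
An \emph{observation scheme} consists of a filtered probability space
$(\Omega,\mathcal F,(\mathcal F_t),P_0)$ satisfying the usual conditions, a
progressively measurable process $h$ with $h_i\ge0$ and $\sum_ih_i=1$, and
continuous martingales $X_1,\dots,X_N$ that start at $0$ and satisfy
\[
d\langle X_i,X_j\rangle_t=1_{\{i=j\}}h_i(t)\,dt .
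\]
A \emph{strategy} is an observation scheme together with a stopping time
$\tau\le\infty$ and an $\mathcal F_\tau$-measurable $d\in\{1,\dots,N\}$.
\end{definition}

By Novikov's criterion,
$L_i(t)=\exp(\mu X_i(t)-\frac12\mu^2\int_0^th_i\,ds)$ is a martingale. On each
$\mathcal F_t$, let $P_i$ be the measure with density $L_i(t)$ with respect to
$P_0$. By Girsanov's theorem, the signals obey \eqref{obs} with $\theta=i$ under
$P_i$, in the weak sense. The definition covers rules that switch between boxes
at a discrete set of stopping times, rules that switch infinitely often, and
randomized rules.

\subsection*{Cost and objective}

The cost \eqref{risk} of a strategy is
\[
C=1-\sum_i\pi_i\lim_{t\to\infty}P_i\{\tau\le t,\ d=i\}
+c\sum_i\pi_i\int_0^\infty P_i\{\tau>t\}\,dt .
\]
We seek $V(\pi)=\inf C$, the infimum being over all strategies, and a strategy
that attains it. A change of time unit replaces $(\mu,c)$ by $(1,c/\mu^2)$. From
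now on we therefore take $\mu=1$, and the only parameter is
\[
\ka=\frac{\mu^2}{2c}.
\]

\subsection*{Sufficient statistic}

Set $\Phi_i=\pi_iL_i$, and $S(\ph)=\ph_1+\dots+\ph_N$ for
$\ph\in\,]0,\infty[^N$. The posterior probability of box $i$ is
$\Phi_i/S(\Phi)$.

\begin{lemma}\label{costlem}
For every strategy,
\[
\ka(1-C)=E_0\Bigl(\ka\,\Phi_d(\tau)1_{\{\tau<\infty\}}
-\frac12\int_0^\tau S(\Phi(t))\,dt\Bigr).
\]
\end{lemma}

\begin{proof}
By optional sampling,
$\pi_iP_i\{\tau\le t,d=i\}=E_0(\Phi_i(\tau)1_{\{\tau\le t,d=i\}})$. Also,
$\pi_iP_i\{\tau>t\}=E_0(\Phi_i(t)1_{\{\tau>t\}})$. Sum over $i$, and use
monotone convergence and Fubini's theorem.
\end{proof}

\section{Dynamics of $\Phi$ and a verification lemma}\label{s3}

Under $P_0$, we have $d\Phi_i=\Phi_i\,dX_i$. With
$D_i=\ph_i^2\,\pa^2/\pa\ph_i^2$, the generator of $\Phi$ is therefore
$\frac12\sum_ih_iD_i$. We write $Z_i=\log\Phi_i$, so that
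$dZ_i=dX_i-\frac12h_i\,dt$.

\subsection*{Watching the leader}

The first part of the next lemma is known; see \cite{Man,ERZ}. We include a short
proof.

\begin{lemma}\label{schemes}
\textup{(1)} There is an observation scheme such that, a.s.\ and for a.e.\ $t$,
the vector $\Phi(t)$ has a unique largest coordinate and $h(t)$ is concentrated
on it.

\textup{(2)} Consider any scheme, a stopping time $\sigma$, and distinct
$\mathcal F_\sigma$-measurable indices $i,j$. After enlarging the space, the
scheme can be modified after $\sigma$ so that, for a.e.\ $t>\sigma$, we have
$\Phi_i(t)\ne\Phi_j(t)$ and $h(t)$ is concentrated on the smaller of the two.
Moreover, $\Phi_i\vee\Phi_j$ is then nondecreasing after $\sigma$.
\end{lemma}

\begin{proof}
(1) Let $W$ be a Brownian motion. In the $n$th scheme, watch during
$[k/n,(k+1)/n[$ a box that leads at time $k/n$, and set $dX^n_i=h^n_i\,dW$ and
$T_i^n=\int_0^\cdot h_i^n\,ds$. The laws of $(X^n,T^n)$ are tight; let $(X,T)$
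be a limit point. By uniform moment bounds, $X_i$ and
$X_iX_j-1_{\{i=j\}}T_i$ are martingales in the filtration of $(X,T)$. Further,
$T_i=\int_0^\cdot h_i\,ds$ with $h_i\ge0$ and $\sum_i h_i=1$. So the limit is a
scheme.

The nonnegative functional $\sum_i\int_0^t(\max_lZ_l-Z_i)\,dT_i$ is continuous
for uniform convergence, and its mean in the $n$th scheme is $O(n^{-1/2})$. It
therefore vanishes in the limit. Finally, the occupation times formula for
$Z_i-Z_j$ gives $\int1_{\{Z_i=Z_j\}}(h_i+h_j)\,dt=0$ for $i\neq j$. Hence, for
a.e.\ $t$, a box with $h_i(t)>0$ is the only leader.

(2) Adjoin an independent Brownian motion $\beta$. An equation with unit
diffusion coefficient and bounded Borel drift has a unique strong solution
\cite{Zvo}. So we may define $G$ after $\sigma$ by
\[
dG=d\beta+\tfrac12(1_{\{G>0\}}-1_{\{G\le0\}})\,dt,\qquad
G_\sigma=Z_i(\sigma)-Z_j(\sigma).
\]
Set $h_i=1_{\{G\le0\}}$, $h_j=1_{\{G>0\}}$, $dX_i=h_i\,d\beta$ and
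$dX_j=-h_j\,d\beta$, and freeze the other boxes. Then $Z_i-Z_j=G$, and $G$ spends
no time at $0$. By Tanaka's formula, the increments of $Z_i\vee Z_j=Z_j+G^+$ are
those of half the local time of $G$ at $0$.
\end{proof}

\subsection*{Verification lemma}

\begin{lemma}[Verification lemma]\label{verif}
Let $u$ be a $C^1$ function on $]0,\infty[^N$ with locally Lipschitz gradient.
Suppose that $\ka\max_i\ph_i\le u(\ph)\le KS(\ph)$ for some constant $K$, and
that $D_iu\le S$ a.e.\ for every $i$.

\textup{(1)} Every strategy satisfies $\ka(1-C)\le u(\pi)$.

\textup{(2)} Let $O_i$ be an open set on which $D_iu=S$ a.e. Equality holds in
\textup{(1)} if the strategy satisfies, a.s.:
\begin{itemize}
\item[\textup{(i)}] for a.e.\ $t<\tau$, $h_i(t)>0$ implies $\Phi(t)\in O_i$;
\item[\textup{(ii)}] $u(\Phi(\tau))=\ka\Phi_d(\tau)$ on $\{\tau<\infty\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta_1,\dots,\zeta_N$ be independent, with mean $1$ and a smooth density
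supported in $[1-\ep,1+\ep]$. Set
$u_\ep(\ph)=E(u(\zeta_1\ph_1,\dots,\zeta_N\ph_N))$. This smoothing commutes with
$D_i$ and preserves $S$. Hence $D_iu_\ep\le S$, with equality at any given point
of $O_i$ once $\ep$ is small. The functions $D_iu_\ep$ are locally bounded
uniformly in $\ep$, and $u_\ep\to u$ locally uniformly.

Let $\eta_n$ be the exit time of $\Phi$ from $[1/n,n]^N$. Apply It\^o's formula
to $u_\ep$ and let $\ep\downarrow0$. We get
\begin{equation}\label{ito}
E_0\,u(\Phi(\tau\wedge t\wedge\eta_n))\le
u(\pi)+\frac12E_0\int_0^{\tau\wedge t\wedge\eta_n}S(\Phi)\,ds ,
\end{equation}
with equality under (i). Since $0\le u\le KS$ and $S(\Phi)$ is a martingale, we
may let $n\to\infty$. Assertion (1) follows on letting $t\to\infty$ and using
Lemma \ref{costlem}.

Under (i), the left-hand side of \eqref{ito} is at most $K$, so
$E_0\int_0^\tau S(\Phi)\,ds\le2K$. Consequently
$E_0(S(\Phi(t))1_{\{\tau>t\}})\to0$ along some sequence $t\to\infty$. Along this
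sequence, by (ii), the left-hand side tends to
$\ka E_0(\Phi_d(\tau)1_{\{\tau<\infty\}})$. This proves (2).
\end{proof}

\section{A candidate value function}\label{s4}

We look for a symmetric function $u$, so it is enough to define it on the
chamber $\{z_1\ge\dots\ge z_N>0\}$. We write
\[
x=z_1,\qquad y=z_2,\qquad z=(z_3,\dots,z_N),\qquad r=z_3+\dots+z_N,\qquad
S=x+y+r .
\]
The symmetric extension of a $C^1$ function on the chamber is $C^1$ if
\begin{equation}\label{neu}
\pa_iu=\pa_{i+1}u\quad\text{on }\{z_i=z_{i+1}\},\qquad i=1,\dots,N-1 .
\end{equation}
If a smooth function satisfies \eqref{neu} on one of these walls, then applying
$\pa_i+\pa_{i+1}$ gives
\begin{equation}\label{neu2}
\pa_i^2u=\pa_{i+1}^2u\quad\text{on that wall}.
\end{equation}

\begin{assumption}\label{ass}
For the rest of the paper, either \textup{(a)} $N=3$, or \textup{(b)}
$\ka\ge110N$.
\end{assumption}

\subsection*{Intuition and smooth fit}

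Suppose that the leader is watched until $x$ rises to a level $a=a(y,z)$, where
we stop. Then $x^2\pa_x^2u=S$, and smooth fit with the reward $\ka x$ leads to
\begin{equation}\label{uL}
u^L=\ka x+\int_x^a(w-x)\frac{w+y+r}{w^2}\,dw .
\end{equation}
If instead the runner-up is watched until $y$ falls to a level $b=b(x,r)$, we are
led to
\begin{equation}\label{uR}
u^R=\ka x+\int_b^y(y-w)\frac{w+x+r}{w^2}\,dw .
\end{equation}
The first derivatives are
\begin{align}
\pa_xu^L&=\ka-\int_x^a\frac{w+y+r}{w^2}\,dw, &
\pa_yu^L&=\int_x^a\frac{w-x}{w^2}\,dw+(a-x)\frac{a+y+r}{a^2}\,\pa_ya,
\label{dL}\\
\pa_yu^R&=\int_b^y\frac{w+x+r}{w^2}\,dw, &
\pa_xu^R&=\ka+\int_b^y\frac{y-w}{w^2}\,dw-(y-b)\frac{b+x+r}{b^2}\,\pa_xb.
\label{dR}
\end{align}
Therefore, condition \eqref{neu} on $\{x=y\}$ holds for $u^L$ and for $u^R$,
respectively, if
\begin{equation}\label{slopes}
\frac{\pa\log a}{\pa\log y}=q(a,y,r),\qquad
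\frac{\pa\log b}{\pa\log x}=q(x,b,r),
\end{equation}
where, for $x>y$,
\begin{equation}\label{q}
q(x,y,r)=\frac{\ka-2\log\la-\rho(1-1/\la)}{(1-1/\la)\,s},\qquad
\la=\frac xy,\quad\rho=\frac ry,\quad s=\la+1+\rho .
\end{equation}

\subsection*{The function $q$}

Differentiation gives
\begin{equation}\label{dq}
\la\,\pa_\la q=-\Gamma,\qquad \pa_\rho q=-\frac{1+q}{s},\qquad
\Gamma=\frac{2\la+\rho+q(\la^2+1+\rho)}{(\la-1)s}.
\end{equation}
Where $q\ge0$, we have
\begin{equation}\label{Gam}
\la\le e^{\ka/2},\qquad s\Gamma\ge2+q(\la+1).
\end{equation}
For fixed $\rho$, the function $q$ decreases strictly from $+\infty$ to $0$ as
$\la$ increases from $1$, and it is negative afterwards. Hence $\la$ is an
analytic function of $(q,\rho)$ for $q\ge0$ and $\rho\geq 0$. We always write
$\om=1-q$.

If $q\le1$, then \eqref{q} gives $\ka\le2\log\la+\la+2\rho$. Since
$2\log(100N)\le8N$, it follows that in case (b),
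\begin{equation}\label{big}
0\le q\le1\ \text{ and }\ \rho\le N-2\quad\Longrightarrow\quad
\la\ge100N\ \text{ and }\ \la\ge\ka/2 .
\end{equation}

\subsection*{Determining $b$}

While the runner-up is watched, $x$ can only increase. The equation for $b$
should therefore be solved from $x=\infty$, that is, from $\rho=0$.

\begin{lemma}\label{blem}
There is a smooth function $\xi(y,r)>y$ on $]0,\infty[^2$, homogeneous of degree
one, such that along the curve $x=\xi(y,r)$ we have $0<q<1$ and
$\pa\log\xi/\pa\log y=1/q$. On this curve, set $\chi=\om S/r$. If
$\rho\le N-2$, then
\begin{equation}\label{chi1}
\om<\tfrac13,\qquad\chi\le2-1/\la,
\end{equation}
and in case \textup{(b)},
\begin{equation}\label{chi2}
\om\le0.01,\qquad 0.9\le\chi\le1.01 .
\end{equation}
\end{lemma}

\begin{proof}
Regard $\la$, $s$ and $\Gamma$ as functions of $(\om,\rho)$, and consider
\begin{equation}\label{bb}
\rho\,\om'(\rho)=-\frac{\Gamma\om}{q}+\frac{\rho(1+q)}{s},\qquad\om(0)=0 .
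\end{equation}
The theorem of Briot and Bouquet \cite[Chapter 11]{Hil} states that an equation
$\rho\om'=F(\rho,\om)$, with $F$ analytic and $F(0,0)=0$, has a solution that is
analytic and zero at $\rho=0$, provided $\pa_\om F(0,0)$ is not a positive
integer. Here $\pa_\om F(0,0)=-\Gamma<0$, and the solution has
$\om'(0)=2/(s(1+\Gamma))>0$. For $\rho>0$, the right-hand side of \eqref{bb} is
positive at $\om=0$, and by \eqref{Gam} it is negative for $\om$ near $1$. So
the solution extends to all $\rho>0$, with $0<\om<1$.

Let $\la(\rho)$ be the corresponding value of $\la$, and set
$\xi(y,r)=y\la(r/y)$. By \eqref{dq} and \eqref{bb},
$-\rho\la'/\la=\om/q$. This says that $\pa\log\xi/\pa\log y=1/q$.

The function $\chi=\om s/\rho$ is positive, is bounded near $\rho=0$, and
satisfies
\[
\rho\chi'=1+q-\gamma\chi,\qquad
\gamma=\frac\Gamma q+\frac{\la/q+1}{s}\ge
\frac{2(\la^2+\la+\rho)}{(\la-1)s}.
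\]
If $\gamma\ge\gamma_0>0$ on $]0,N-2]$, then
$(\rho^{\gamma_0}\chi)'\le2\rho^{\gamma_0-1}$, so $\chi\le2/\gamma_0$ on this
interval.

In case (a), we have $\rho\le1$, so $\la^2+\la+\rho\ge(\la-1)s$ and
$\gamma\ge2$. Thus $\chi\le1$ and $\om\le\rho/s<\frac13$.

In case (b), we have $\rho\le\la/100$ by \eqref{big}, so
$\gamma\ge2(\la+1)/s\ge2/1.01$. Thus $\chi\le1.01$ and
$\om\le1.01\rho/s\le0.01$. Since now $q\ge0.99$ and $\la\ge300$,
\[
\gamma\le\frac{\la^2+3\la}{\la^2-1}+\frac1q\le2.1 .
\]
The same comparison in the opposite direction gives $\chi\ge1.99/2.1\ge0.9$.
\end{proof}

We let $b(\cdot,r)$ be the inverse of the increasing bijection $\xi(\cdot,r)$ of
$]0,\infty[$. It satisfies the second equation in \eqref{slopes}, and by
homogeneity,
\begin{equation}\label{br}
\pa\log b/\pa\log r=\om .
\end{equation}

\subsection*{Determining $a$}

While the leader is watched, the level of the runner-up can only decrease, and it
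carries along every box that it meets. The equation for $a$ is therefore solved
upward from the lowest box.

Fix $z_2\ge\dots\ge z_N$. For $0<\ell\le z_2$, set $t=\log\ell$ and
\[
k(\ell)=\#\{j\ge2:z_j\ge\ell\},\qquad r(\ell)=\sum_{j\ge3}z_j\wedge\ell,\qquad
r_-(\ell)=\sum_{j:\,z_j<\ell}z_j .
\]
Let $\la_N>1$ be the solution of $q(\la_N,1,N-2)=1/(N-1)$. Define $a_\ell$ by
\begin{equation}\label{aode}
\frac{d\log a_\ell}{dt}=k(\ell)\,q(a_\ell,\ell,r(\ell)),\qquad
a_\ell=\la_N\ell\quad\text{for }\ell\le z_N,
\end{equation}
and set $a(y,z)=a_y$, where $y=z_2$. Notice that $a_\ell$ is the value of $a$ at
the truncated vector $(z_2\wedge\ell,\dots,z_N\wedge\ell)$.

When we speak of the \emph{path}, the quantities $q,\om,\la,\rho,s,S,\Gamma$ are
evaluated at $(a_\ell,\ell,r(\ell))$. Along the path, $\rho\le N-2$, and by
\eqref{dq},
\begin{equation}\label{qode}
\frac{dq}{dt}=-\Gamma(kq-1)+\frac{(1+q)r_-}{S}.
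\end{equation}
This is positive at $q=0$, so $q$ stays positive. Also, $\la$ stays away from
$1$, because $q\to\infty$ as $\la\downarrow1$. Thus \eqref{aode} has a global
solution. The function $a$ is a composition of smooth flows, so it is smooth up
to the walls of the chamber. It is homogeneous, exceeds $y$, increases in $y$, and
satisfies the first equation in \eqref{slopes}.

\begin{lemma}\label{alem}
Let $p_j=\pa\log a/\pa\log z_j$ for $j\ge2$, and consider $p_j$ along the path
for $\ell\ge z_j$.

\textup{(1)} We have $p_j=q$ at $\ell=z_j$, and for $\ell>z_j$,
\begin{equation}\label{pode}
\frac{dp_j}{dt}=-k\Bigl(\Gamma p_j+\frac{(1+q)z_j}{S}\Bigr).
\end{equation}
In particular, $\pa_ja=\pa_{j+1}a$ on $\{z_j=z_{j+1}\}$.

\textup{(2)} For $\ell\le z_3$, we have $q\le\frac35$.

\textup{(3)} For $j\ge3$, we have $-\frac12\le p_j\le\frac35$.
\end{lemma}

\begin{proof}
(1) By continuity, we may suppose that the $z_j$ are distinct. At $\ell=z_j$,
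the right-hand side of \eqref{aode} drops from $(j-1)q$ to $(j-2)q$. Moving this
point produces the initial value $q$. Above it, $z_j$ enters \eqref{aode} only
through $r(\ell)$, and \eqref{dq} gives \eqref{pode}. If $z_j=z_{j+1}$, then
$p_j$ and $p_{j+1}$ solve the same initial value problem.

(2) For $\ell\le z_N$, we have $q=1/(N-1)\le\frac12$, which settles case (a). In
case (b), suppose that $q=\frac35$ at some $\ell\le z_3$. There $k\ge2$, so
\eqref{qode}, \eqref{Gam} and \eqref{big} give
$s\,dq/dt\le-\frac3{25}\la+\frac85N<0$. Hence $q$ cannot exceed $\frac35$.

(3) By (2), the initial value of $p_j$ lies in $]0,\frac35]$, and by
\eqref{pode}, $p_j$ decreases while it is positive. By \eqref{Gam},
$\Gamma\ge2(1+q)/s$, while $z_j/S\le1/s$. So the right-hand side of \eqref{pode}
is nonnegative whenever $p_j\le-\frac12$.
\end{proof}

\subsection*{The thresholds $A$ and $B$}

The curves $x=a(y,z)$ and $x=\xi(y,r)$ cross exactly once. The inequality
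\eqref{key} below is what makes the lower boxes useless near the crossing.

\begin{lemma}\label{corner}
For every $z$, there is $A=A(z)>z_3$ such that $a(y,z)-\xi(y,r)$ is positive for
$z_3\le y<A$, zero at $y=A$ and negative for $y>A$. The functions $A$ and
$B=a(A,z)=\xi(A,r)$ are smooth, and $q<1$ along the path for $\ell\le A$. At
$y=A$, with $e_j=\om z_j/r$, we have
\begin{equation}\label{key}
p_j^2+2q\,p_je_j+e_j^2\le1-q^2,\qquad j\ge3 .
\end{equation}
In case \textup{(b)}, $A\ge z_3\exp(\ka/(20N))$.
\end{lemma}

\begin{proof}
Since $q$ decreases in $x$, we have $a>\xi$ exactly when
$q(a,y,r)<q(\xi,y,r)$. At $y=z_3$ this holds, because $\frac35<\frac23$; see
Lemma \ref{alem}(2) and \eqref{chi1}. At any zero of $\log(a/\xi)$, the
derivative of this function with respect to $\log y$ is $q-1/q<0$. So there is at
most one zero, it depends smoothly on $z$, and $q<1$ up to it.

For $\ell>z_3$, we have $k=1$ and $r(\ell)=r_-=r$. Set $t_0=\log z_3$ and
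\[
I(t)=\exp\int_{t_0}^t\Gamma\,dt',\qquad m=\frac{Ir}{S}.
\]
Since $d\log S/dt=(q\la+1)/s$, formulas \eqref{dq}, \eqref{qode} and
\eqref{pode} give
\begin{equation}\label{ids}
\frac{d\log m}{dt}=\frac{1+q}{\la-1},\qquad
\frac{d(I\om)}{dt}=-(1+q)m,\qquad
\frac{d}{dt}\bigl(I(p_j-e_j)\bigr)=0 .
\end{equation}
By the first identity, $m$ increases. By the second, $\om$ eventually becomes
negative. At that point $a<\xi$, so $A$ exists.

In case (a), $p_3=e_3=\frac12$ at $t_0$, so $p_3=e_3=\om$ afterwards. Then
\eqref{key} reads $2\om^2(1+q)\le\om(1+q)$, and this follows from \eqref{chi1}.

Consider case (b). Set $\Delta=\log(A/z_3)$, and evaluate all quantities at
$\ell=A$. This point lies on the curve of Lemma \ref{blem}, so \eqref{chi2}
applies and $I\om=\chi m$. We have $\om(t_0)\ge\frac25$ and $m$ is increasing, so
the second identity in \eqref{ids} gives
\begin{equation}\label{mlow}
\tfrac25\le m\,(1.01+2\Delta).
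\end{equation}
By \eqref{big}, $S\ge100NA$, and $r\le Nz_3$. Therefore
$I=mS/r\ge100\,m\,e^\Delta$. Using $1.01+2\Delta\le2e^{\Delta/2}$, we obtain
\[
I^2\om=\chi\,Im\ge90\,m^2e^\Delta\ge
\frac{14.4\,e^\Delta}{(1.01+2\Delta)^2}\ge3.6 .
\]
At $t_0$, we have $|p_j-e_j|\le\frac32$ by Lemma \ref{alem}(3). So the third
identity in \eqref{ids} gives $|p_j-e_j|\le3/(2I)\le\sqrt\om$ at $\ell=A$. Since
$0\le e_j\le\om\le0.01$, the left-hand side of \eqref{key} is at most
\[
(2\om+\sqrt\om)^2\le1.44\,\om\le\om(2-\om)=1-q^2 .
\]

Finally, \eqref{big} gives $m(t_0)\le2N/\ka$ and $d\log m/dt\le5/\ka$ up to
$\ell=A$. If $\Delta\le\ka/(20N)$, then $m\le2.2N/\ka$ at $\ell=A$. The
right-hand side of \eqref{mlow} is then less than $\frac14$, a contradiction.
\end{proof}

\subsection*{Filling the gap}

For fixed $z$, the horizontal strips $\{y\le A\}$ and the vertical strips
$\{x\ge B\}$ leave out the triangle $\{A\le y\le x\le B\}$. There we use
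\begin{equation}\label{uT}
u^T=(x-y)\log\frac xy-r\log(xy)+c_0+c_1(x+y)+c_2\,xy .
\end{equation}
This function is symmetric in $(x,y)$, and
$x^2\pa_x^2u^T=y^2\pa_y^2u^T=S$. Since $A\ne B$, there are unique coefficients
$c_0(z),c_1(z),c_2(z)$ such that
\begin{equation}\label{tan}
u^T=\ka B,\qquad\pa_xu^T=\ka,\qquad\pa_yu^T=0\qquad\text{at }(x,y)=(B,A).
\end{equation}

Divide the chamber into the closed regions
\begin{align*}
\mathcal L&=\{y\le A(z),\ x\le a(y,z)\},&
\mathcal T&=\{A(z)\le y\le x\le B(z)\},\\
\mathcal R&=\{x\ge B(z),\ y\ge b(x,r)\},&
\mathcal D&=\{x\ge a(y,z)\vee\xi(y,r)\}.
\end{align*}
By Lemma \ref{corner}, they cover the chamber and overlap only along their
boundaries. Moreover,
\begin{equation}\label{unions}
\mathcal L\cup\mathcal T=\{x\le a(y,z)\wedge B(z)\},\qquad
\mathcal T\cup\mathcal R=\{y\ge b(x,r)\vee A(z)\}.
\end{equation}

\begin{proposition}[Candidate value function]\label{cand}
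Define
\begin{equation}\label{u}
u=u^L\text{ on }\mathcal L,\qquad u=u^T\text{ on }\mathcal T,\qquad
u=u^R\text{ on }\mathcal R,\qquad u=\ka x\text{ on }\mathcal D,
\end{equation}
and extend $u$ symmetrically to $]0,\infty[^N$. Then $u$ satisfies the hypotheses
of Lemma \ref{verif}. In the chamber, $D_1u=S$ a.e.\ on
$\mathcal L\cup\mathcal T$, and $D_2u=S$ a.e.\ on $\mathcal T\cup\mathcal R$.
\end{proposition}

\begin{proof}
The last sentence holds by construction. For each of the smooth functions in
\eqref{u}, set $v_j=S-z_j^2\pa_j^2u$. We must check regularity, the bounds on
$u$, and the inequalities $v_j\ge0$. On $\mathcal D$, the latter are obvious.

\emph{Step 1: regularity.} The differences $u^L-\ka x$ and $u^R-\ka x$ vanish to
first order on $\{x=a\}$ and on $\{y=b\}$, respectively.

On $\{y=A(z)\}$, the functions $u^L$ and $u^T$ solve the same second-order
equation in $x$. By \eqref{tan}, they have the same Cauchy data at $x=B$, so they
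coincide. The difference $\pa_yu^L-\pa_yu^T$ is affine in $x$. It vanishes at
$x=B$. It also vanishes at $x=A$, because $\pa_y=\pa_x$ there for both functions.
Hence $u^T-u^L$ vanishes to first order on the hypersurface $\{y=A(z)\}$.
Exchanging the roles of $x$ and $y$, we see that $u^T-u^R$ vanishes to first
order on $\{x=B(z)\}$.

We turn to \eqref{neu}. The wall $\{x=y\}$ does not meet $\mathcal D$, and on it
\eqref{neu} follows from \eqref{slopes} and the symmetry of $u^T$. The wall
$\{y=z_3\}$ meets only $\mathcal L$ and $\mathcal D$. The function $u^L$ depends
on $(y,z)$ only through $a$ and $y+r$, so by Lemma \ref{alem}(1) it satisfies
\eqref{neu} for every $i\ge2$. For $i\ge3$, the same is true of $r$, $A$ and $B$,
and hence of $u^R$ and $u^T$. Thus $u$ is $C^1$. Its gradient is continuous and
is pieced together from finitely many smooth maps, so it is locally Lipschitz.

\emph{Step 2: bounds on $u$.} On $\mathcal L$ and $\mathcal R$, the inequality
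$u\ge\ka x$ is clear from \eqref{uL} and \eqref{uR}. On the lower edge $y=A$ of
$\mathcal T$, Step 1 and \eqref{dL} give $u^T\ge\ka x$ and $\pa_yu^T\ge0$. Since
$u^T$ is convex in $y$, we have $u^T\ge\ka x$ on $\mathcal T$.

By \eqref{Gam}, the ratios $a/y$, $x/b$ and $B/A$ are at most $e^{\ka/2}$. This
gives $u\le KS$ on $\mathcal L\cup\mathcal R$. On the square $[A,B]^2$, the
function $u^T$ is symmetric and separately convex. It is therefore bounded by its
values at $(A,A)$, $(B,A)$ and $(B,B)$, which belong to
$\mathcal L\cup\mathcal R$. The bound extends to $\mathcal T$, with a larger $K$.

\emph{Step 3: the region $\mathcal L$.} Here $v_1=0$. Let $j\ge2$. Since
$\pa_x^2u^L=S/x^2$ is affine in $z_j$, the function $v_j$ is affine in $x$. It
suffices to check its sign at $x=a$ and at $x=y$.

At $x=a$, differentiating \eqref{uL} gives $\pa_j^2u^L=S(\pa_ja)^2/a^2$. Hence
\begin{equation}\label{va}
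v_j=S(1-p_j^2)\quad\text{at }x=a .
\end{equation}
This is positive, by Lemma \ref{alem}(3) if $j\ge3$, and because $0<p_2=q<1$ if
$j=2$.

At $x=y$, we have $v_2=v_1=0$ by \eqref{neu2}. For $j\ge3$ and
$z_j\le\ell\le y$, let $\alpha(\ell)$ be the value of $v_j$ at the point
$(\ell,z_2\wedge\ell,\dots,z_N\wedge\ell)$. At $\ell=z_j$, the first $j$
coordinates of this point are equal, so $\alpha(z_j)=0$ by \eqref{neu2}. For
$\ell>z_j$, the first $k+1$ coordinates are equal to $\ell$, where
$k=k(\ell)$ and $k+1<j$. Applying $z_j^2\pa_j^2$ to \eqref{neu} for
$i=1,\dots,k$ shows that $\pa_1v_j=\dots=\pa_{k+1}v_j$ at this point. Since $v_j$
is affine in $x$, \eqref{va} yields
\[
\alpha'(\ell)=(k+1)\,\pa_xv_j
=(k+1)\,\frac{S(1-p_j^2)-\alpha(\ell)}{a_\ell-\ell},
\]
with $S$ and $p_j$ taken along the path. The source term is positive, so
$\alpha(y)\ge0$.

\emph{Step 4: the region $\mathcal R$.} Here $v_2=0$, and every $v_j$ is affine
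in $y$. In this step, $q,\om,\la,\chi$ are evaluated at $(x,b,r)$. Since
$b\ge A>z_3$, we have $r/b\le N-2$, so \eqref{chi1} applies.

At $y=b$, formulas \eqref{uR}, \eqref{slopes} and \eqref{br} give
\[
v_1=S(1-q^2)>0,\qquad v_j=S(1-\om^2z_j^2/r^2)>0\quad(j\ge3).
\]
At $y=x$, we have $v_1=0$ by \eqref{neu2}, and \eqref{dR} gives
\[
x^2\pa_x\pa_yu^R=\la\bigl(x-b-q(x+b+r)\bigr)=\la r(\chi-1)-2x .
\]
Since $u^R$ is homogeneous of degree one in $(x,y,r)$, it follows that at $y=x$,
\[
r^2\pa_r^2u^R=x^2\pa_x^2u^R+2xy\,\pa_x\pa_yu^R+y^2\pa_y^2u^R
=2r\bigl(1+\la(\chi-1)\bigr)\le2r\la ,
\]
where the inequality is \eqref{chi1}. For $j\ge3$, we have $z_j\le r$ and
$z_j\le b$, so $z_j^2\pa_j^2u^R\le2\la z_j\le2x\le S$.

\emph{Step 5: the region $\mathcal T$.} Here $v_1=v_2=0$. Let $j\ge3$. By
\eqref{uT}, $v_j$ is symmetric in $(x,y)$ and affine in each of these variables.
It suffices to check its sign at $(A,A)$, $(B,B)$ and $(B,A)$.

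By Step 1, the Hessian of $u^T-u^L$ on $\{y=A(z)\}$ has the form
$\pa_y^2(u^T-u^L)\,nn^{\mathsf T}$, where $n=\nabla(y-A(z))$. At $x=y=A$, both
functions have $\pa_y^2u=S/y^2$, so this Hessian vanishes. Thus $v_j\ge0$ at
$(A,A)$ by Step 3. In the same way, $v_j\ge0$ at $(B,B)$ by Step 4.

The function $g=u^T-\ka x$ vanishes to first order on the set
$\{x=B(z),\,y=A(z)\}$. On this set,
\[
\pa_x^2g=\frac S{B^2},\qquad\pa_y^2g=\frac S{A^2},\qquad
\pa_x\pa_yg=-\frac{qS}{AB},
\]
the last formula coming from Step 1 and \eqref{dL}. Set
$B_j=\pa\log B/\pa\log z_j$ and $A_j=\pa\log A/\pa\log z_j$. Then, on this set,
\[
z_j^2\pa_j^2g=S\,(B_j^2-2qA_jB_j+A_j^2).
\]
Differentiating $B=a(A,z)$ and $A=b(B,r)$ gives $B_j-qA_j=p_j$ and
$A_j-qB_j=e_j$. Therefore
\[
z_j^2\pa_j^2g=S\,\frac{p_j^2+2q\,p_je_j+e_j^2}{1-q^2}\le S
\]
by \eqref{key}. This proves that $v_j\ge0$ at $(B,A)$, and completes the proof.
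\end{proof}

\section{The value function}\label{s5}

Let $x_t\ge y_t$ be the two largest coordinates of $\Phi(t)$, let $z_t$ be the
vector of the others in decreasing order, and let $r_t$ be their sum.

\begin{theorem}\label{main}
Suppose that $N=3$, or that $N\ge4$ and $c\le\mu^2/(220N)$. Let $u$ be defined by
\eqref{u}, with $a$ as in \eqref{aode}, $b$ and $\xi$ as in Lemma \ref{blem}, and
$A,B$ as in Lemma \ref{corner}. For every prior $\pi$ with positive entries,
\[
V(\pi)=1-\frac{2c}{\mu^2}\,u(\pi),
\]
and the following strategy is optimal.
\begin{enumerate}
\item[\textup{(1)}] Watch the leader until
$\sigma=\inf\{t\ge0:x_t\ge a(y_t,z_t)\wedge B(z_t)\}$.
\item[\textup{(2)}] If $y_\sigma\le A(z_\sigma)$, set $\tau=\sigma$. Otherwise,
watch the runner-up until $\tau=\inf\{t\ge\sigma:y_t\le b(x_t,r_t)\}$.
\item[\textup{(3)}] At time $\tau$, stop and name the leader.
\end{enumerate}
The time $\tau$ is the first time at which $x_t\ge a(y_t,z_t)\vee\xi(y_t,r_t)$.
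\end{theorem}

\begin{remark}
For fixed $z$ and in the coordinates $(\log y,\log x)$, the stopping boundary has
slope $q<1$ for $y<A$ and slope $1/q>1$ for $y>A$. It thus has a corner at
$y=A$, although $u$ is $C^1$. As $r/y\to0$, the ratio $\xi/y$ tends to the root
of $2\log\la+\la-1/\la=\ka$, which is Wald's threshold for two boxes.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{cand} and Lemma \ref{verif}(1), $V(\pi)\ge1-u(\pi)/\ka$. It
remains to construct the strategy and to check conditions (i) and (ii) of Lemma
\ref{verif}.

Let $O_i$ be the union of the following two open sets:
\begin{itemize}
\item[--] the set where box $i$ is the only leader and $x<a(y,z)\wedge B(z)$;
\item[--] the set where box $i$ is ranked second and $x>y>b(x,r)\vee A(z)$.
\end{itemize}
By \eqref{unions} and Proposition \ref{cand}, $D_iu=S$ a.e.\ on $O_i$.

Up to $\sigma$, use the scheme of Lemma \ref{schemes}(1). Then (i) holds before
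$\sigma$, and the state is outside $\mathcal D$. If $y_\sigma\le A(z_\sigma)$,
then $a\le B$ at time $\sigma$. Hence $x_\sigma\ge a\ge\xi$, so the state is in
$\mathcal D$ and (ii) holds.

If $y_\sigma>A(z_\sigma)$, then $a>B$ at time $\sigma$, so
$x_\sigma\ge B(z_\sigma)$. Continue with the scheme of Lemma \ref{schemes}(2),
applied to the two leading boxes. The other boxes are frozen, and the larger of
the two leading coordinates is nondecreasing. So for $\sigma\le t<\tau$,
\[
y_t>b(x_t,r_\sigma)\ge b(B(z_\sigma),r_\sigma)=A(z_\sigma),
\]
which exceeds every frozen coordinate. In particular, the two boxes remain ahead
of the others, and $z_t=z_\sigma$. It follows that (i) holds on $[\sigma,\tau[$
and that the state stays outside $\mathcal D$. If $\tau<\infty$, then
$y_\tau\ge A(z_\tau)$ and $x_\tau\ge\xi(y_\tau,r_\tau)\ge a(y_\tau,z_\tau)$. So
the state is in $\mathcal D$, and (ii) holds.

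By Lemma \ref{verif}(2), the cost of this strategy is $1-u(\pi)/\ka$.
\end{proof}

\subsection*{When one phase is enough}

Number the boxes so that $\pi_1\ge\dots\ge\pi_N$.

\begin{corollary}\label{cor}
Suppose that the hypotheses of Theorem \ref{main} hold.

\textup{(1)} If $\pi_2\le A(\pi_3,\dots,\pi_N)$, then it is optimal to watch the
leader throughout and to stop when $x_t\ge a(y_t,z_t)$. If
$c\le\mu^2/(220N)$, this applies to every prior with
\[
\pi_2\le\pi_3\exp\Bigl(\frac{\mu^2}{40Nc}\Bigr).
\]

\textup{(2)} If $\pi$ is interior to $\mathcal R$, then no strategy that watches
only the leader is optimal. If $\pi$ is interior to $\mathcal L$, then no
strategy that watches only the runner-up is optimal. Both sets of priors are
nonempty.
\end{corollary}

\begin{proof}
(1) While the leader is watched, Tanaka's formula shows that each
$Z_i\wedge Z_j$ with $i\ne j$ is nonincreasing. Hence so is
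$y_t=\max_{i\ne j}\Phi_i(t)\wedge\Phi_j(t)$. On any time interval during which
$y_t$ exceeds the third largest coordinate, $z_t$ is constant. Therefore, either
$z_t=z_0$ and $y_t\le y_0\le A(z_0)$, or $y_t$ is equal to the third largest
coordinate, which is less than $A(z_t)$. In both cases $y_t\le A(z_t)$, so the
second phase does not occur. The last assertion follows from Lemma \ref{corner}.

(2) In the interior of $\mathcal R$, we have $u>\ka x$, and $v_1>0$ by Step 4 of
the proof of Proposition \ref{cand}. Let $\eta>0$ be the exit time of $\Phi$ from
a small ball around $\pi$, on whose closure $u$ is smooth and these strict
inequalities hold. Consider a strategy that watches only the leader. Keeping the
nonnegative terms that were discarded in the proof of Lemma \ref{verif}(1), we
get
\[
u(\pi)-\ka(1-C)\ge E_0\Bigl(\frac12\int_0^{\tau\wedge\eta}v_1(\Phi(t))\,dt
+\bigl(u(\Phi(\tau))-\ka x_\tau\bigr)1_{\{\tau\le\eta\}}\Bigr)>0 .
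\]
In the interior of $\mathcal L$, the same argument applies with $v_2$, which is
positive by Step 3. Both regions are cones with nonempty interior, because
$z_3<A<B<\infty$.
\end{proof}

\end{document}
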